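\documentclass[leqno,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Div}{div}
\newcommand{\id}{\mathrm{id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title[Lipschitz polyhedral approximation]{Polyhedral approximation of length surfaces by Lipschitz homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every length surface admits $1$-Lipschitz homeomorphisms onto polyhedral surfaces with normed faces that change distances by an arbitrarily small amount. For Euclidean faces, the homeomorphisms can be chosen to be $\sqrt2$-Lipschitz and to multiply the Hausdorff $2$-measure of every set by at most $4/\pi$. Both constants are optimal. Nothing is assumed about area, completeness or the boundary. This strengthens the polyhedral approximation theorem of Ntalampekos and Romney, in which the maps are only topological embeddings and area is controlled only in the limit.
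\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Polyhedral approximation}

Approximation by polyhedra has been a basic tool in the intrinsic geometry of surfaces since the work of Alexandrov on bounded curvature \cite{AZ}. Ntalampekos and Romney showed that it remains available with no condition on curvature. A \emph{length surface} is a length space homeomorphic to a $2$-manifold, possibly with boundary. By \cite[Theorem 1.1]{NR1}, for every length surface $X$ there are polyhedral surfaces $X_n$ homeomorphic to $X$ and topological embeddings $f_n\colon X_n\to X$ that are $\eps_n$-isometries, with $\eps_n\to0$, such that
\begin{equation}\label{eq:NR}
\limsup_{n\to\infty}\mathcal H^2(f_n^{-1}(A))\le K\mathcal H^2(A)
\end{equation}
for compact sets $A\subset X$. Here $K$ is a large absolute constant. In \cite{NR2} they extended this to metric surfaces of locally finite area and conjectured that the best constant is $4/\pi$.

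For a fixed $n$, these theorems say nothing about distances below the scale $\eps_n$. For example, they give no bound for the length of $f_n^{-1}\circ\gamma$ when $\gamma$ is a rectifiable curve. We show that the approximation can be controlled at all scales, with optimal constants. The cleanest statement is obtained by letting the faces be triangles in normed planes. We call the resulting spaces \emph{normed polyhedral surfaces}; see Section \ref{sec:prelim} for precise definitions.

\begin{thm}\label{thm:normed}
Let $(X,d)$ be a length surface and $\eps>0$. There are a normed polyhedral surface $P$ and a homeomorphism $h\colon X\to P$ such that
\[
d(x,y)-\eps\le d_P(h(x),h(y))\le d(x,y)\qquad\text{for all }x,y\in X.
\]
\end{thm}

Thus every length metric on a surface is a uniform limit from below of normed polyhedral metrics. The map $h$ increases neither the length of any curve nor the Hausdorff measure of any set, in any dimension. For polyhedral surfaces in the usual sense we have the following.

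\begin{thm}\label{thm:euclid}
Let $X$ be a length surface and $\eps>0$. There are a Euclidean polyhedral surface $S$ and a homeomorphism $h\colon X\to S$ with the following properties.
\begin{enumerate}[label=\normalfont(\arabic*)]
\item $h$ is an $\eps$-isometry.
\item $h$ is $\sqrt2$-Lipschitz.
\item $\mathcal H^2(h(A))\le\frac4\pi\mathcal H^2(A)$ for every set $A\subset X$.
\end{enumerate}
Neither $\sqrt2$ nor $4/\pi$ can be replaced by a smaller constant.
\end{thm}

Taking inverses, we obtain the theorem of \cite{NR1} with homeomorphisms $f_n$, and \eqref{eq:NR} holds with $K=4/\pi$ for each $n$ separately. It also follows that every length space homeomorphic to the $2$-sphere admits a Lipschitz homeomorphism onto the round sphere. Unlike \eqref{eq:NR}, these statements need a length metric.

\begin{prop}\label{prop:example}
There is a closed Jordan region in the Euclidean plane that admits no Lipschitz homeomorphism onto a space locally isometric to a polyhedral surface.
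\end{prop}

The closest earlier results with Lipschitz control that we know of come from Nagata dimension. Planar geodesic spaces have Nagata dimension at most $2$ by a theorem of J{\o}rgensen and Lang \cite{JL}. This gives uniformly Lipschitz maps into fine $2$-dimensional complexes, which were used by Meier and Wenger \cite{MW}. See Marti and Soultanis \cite{MS} for related approximations in higher dimensions. Maps obtained in this way lose a multiplicative constant and need not be injective.

The analytic part of our proof has three ingredients. First, we cut $X$ into convex triangles by the theorem of Creutz and Romney \cite{CR}, as in \cite{NR1}. On each triangle, differences of distances to boundary points define a cell-like map onto a bi-Lipschitz copy of a planar set (Lemma \ref{lemm:coordinates}). The non-crossing of geodesics behind this fact is familiar from Ivanov's work on minimal fillings \cite{Iv2} and from weighted Voronoi diagrams; see for example \cite{Ep}.

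Second, near almost every point this planar set is close to a normed plane, and we map it into that plane with Lipschitz constant close to $1$ (Proposition \ref{prop:extension}). This rests on a dual form of Bouchitt\'e's vanishing mass conjecture, which was recently proved by Gennaioli and Rindler \cite{GR}.

Third, what remains has small area, and we remove it with the next proposition. Here and below, PL means piecewise linear and a \emph{graph} is a compact polyhedron of dimension at most $1$.

\begin{prop}\label{prop:balls}
Let $E\subset\ell^\infty_m$ be a union of $n$ balls of radius $\delta$. There is a $1$-Lipschitz PL map $\Psi\colon\ell^\infty_m\to\ell^\infty_m$ such that $\|\Psi-\id\|\le6\delta\sqrt n$ and $\Psi(E)$ is contained in a graph.
\end{prop}

For $m=2$ this is the strip-collapsing construction of Matou\v sek \cite{Ma} and Alberti, Cs\"ornyei and Preiss \cite{ACP}. For us it is essential that the target of the collapse is $1$-dimensional for every $m$. Compare also the perturbation theorems of Bate \cite{Bate}.

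\subsection{Approximation by homeomorphisms}

These steps produce a map from $X$ into a $2$-dimensional complex. The rest of the proof turns it into a homeomorphism onto a surface. Youngs \cite{Yo} proved that monotone maps between homeomorphic closed surfaces are uniform limits of homeomorphisms, and Iwaniec and Onninen \cite{IO} proved a Sobolev version. We prove a Lipschitz version in which the domain is an arbitrary length surface. Call a map $f\colon X\to Y$ between surfaces \emph{admissible} if it is proper, surjective and cell-like, and maps $\partial X$ monotonically onto $\partial Y$.

\begin{thm}\label{thm:youngs}
Let $f$ be an admissible map from a length surface onto a normed polyhedral surface. Suppose that each point has a neighborhood on which $\Lip f<1$. Then there are $1$-Lipschitz homeomorphisms arbitrarily close to $f$.
\end{thm}

The proof uses an idea of Petrunin and Stadler \cite{PS1,PS2}: a map that cannot be shortened is a saddle map, and saddle maps with monotone boundary values are monotone.

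\subsection{Outline of the paper}

Section \ref{sec:prelim} fixes terminology. Section \ref{sec:collapse} constructs the collapsing maps used throughout and proves Proposition \ref{prop:balls}. Section \ref{sec:extension} contains the extension result for normed planes, and Section \ref{sec:homeo} proves Theorem \ref{thm:youngs}. The surfaces in Theorems \ref{thm:normed} and \ref{thm:euclid} are built in Section \ref{sec:build}. Section \ref{sec:examples} shows that the constants are sharp and proves Proposition \ref{prop:example}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Metric geometry}

Surfaces are connected, and $\partial X$ and $\Int X$ denote the manifold boundary and interior. We write $\ell(\gamma)$ for length, $|E|$ for the area of a planar set, $t_+=\max(t,0)$, and $\med$ for the median of three numbers. A map is an \emph{$\eps$-isometry} if its image is $\eps$-dense and it changes all distances by less than $\eps$. A map on $X$ can be chosen \emph{arbitrarily close} to $f$ if its distance from $f$ can be made smaller than any given positive continuous function on $X$.

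Nearby points of a length surface are joined by geodesics. A path is \emph{polygonal} if it is a finite concatenation of geodesics. Any two points of a connected open set are joined in it by a polygonal path, and the trace of such a path contains a polygonal arc with the same endpoints. A connected open set is itself a length surface for its induced length metric, which agrees locally with the original metric.

Given a locally finite closed cover of a metric space, a \emph{chain} is a sequence $x_0,\dots,x_k$ in which each \emph{link} $\{x_{i-1},x_i\}$ lies in a specified member of the cover. It is \emph{reduced} if no member is used twice. Every curve contains, in order, a reduced chain joining its endpoints: pass each time to the last point of the curve in the current member. We use the following lemma without comment when maps are pasted together.

\begin{lemm}\label{lemm:paste}
Let $f$ be a continuous map between metric spaces. Suppose that $f$ is $L$-Lipschitz on each member of a locally finite closed cover, or that $f$ is $L$-Lipschitz on a closed set $A$ and locally $L$-Lipschitz off $A$. Then $\ell(f\circ\gamma)\le L\ell(\gamma)$ for every curve $\gamma$. In particular, $f$ is $L$-Lipschitz if its domain is a length space.
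\end{lemm}

\begin{proof}
It suffices to bound the distance between the endpoints of $f\circ\gamma$. In the first case use a reduced chain. In the second, split $\gamma$ at its first and last points in $A$.
\end{proof}

A map on a length surface is \emph{strictly short} if each point has a neighborhood on which its Lipschitz constant is less than $1$. Such a map strictly decreases all positive distances, so its Lipschitz constant on every compact set is less than $1$.

A set is \emph{convex} if any two of its points are joined by a geodesic within it. A \emph{convex triangle} is a convex closed disk bounded by three geodesics.

\begin{thm}[{\cite{CR}; see \cite[Theorem 5.1]{NR1}}]\label{thm:CR}
Let $X$ be a length surface whose boundary is empty or a locally finite union of non-overlapping geodesics, and let $\eps>0$. Then $X$ is a locally finite union of non-overlapping convex triangles of diameter less than $\eps$.
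\end{thm}

\subsection{Polyhedral surfaces}

A \emph{complex} is a simplicial complex $Z$ of dimension at most $2$ in a normed space, such that each point of $Z$ has a neighborhood meeting finitely many simplices. We write $Z^{(1)}$ for the $1$-skeleton and $\sigma^\circ$ for the interior of a triangle $\sigma$. Distances in $Z$ are measured by the norm unless we specify the induced length metric $d_Z$. A map from a length space has the same Lipschitz constant for both metrics.

A \emph{normed polyhedral surface} is a complex $P$ homeomorphic to a surface, with the metric $d_P$. A \emph{Euclidean polyhedral surface} is a surface glued isometrically along edges from a locally finite family of Euclidean polygons, with its length metric.

\subsection{Cell-like maps}

A continuous map is \emph{monotone} if its fibers are connected. A compact set is \emph{acyclic} if it has the integral \v Cech cohomology of a point. In the plane this means that it is a non-separating continuum. A map defined on a surface is \emph{cell-like} if it is a continuous proper surjection with acyclic fibers. We use the following classical facts \cite{La,Da}. Cell-like maps between surfaces are closed under composition and are homotopy equivalences over every open set. A uniform limit of self-homeomorphisms of a closed disk is cell-like. Finally, by Moore's theorem \cite[Section 25]{Da}, a cell-like image of a $2$-manifold without boundary is again such a manifold.

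\section{Collapsing maps}\label{sec:collapse}

\subsection{Elementary collapses}

A \emph{collapse} of a complex $Z$ is a PL map $\psi\colon Z\to Z$ whose restriction to each simplex is a uniform limit of self-homeomorphisms of that simplex. We say that a collapse with a given property can be taken \emph{small} if, for any positive numbers $\eps_\tau$, it can be chosen $(1+\eps_\tau)$-Lipschitz and $\eps_\tau$-close to the identity on each simplex $\tau$. A proper strictly short map stays proper and strictly short after composition with a sufficiently small collapse. All collapses below are taken this small. We use three constructions.

\smallskip\noindent\emph{Point collapses.}
Let $z\in Z$. Subdivide so that $z$ is a vertex with a small star, and take $z$ as the origin. For $y$ in the link and $0\le k\le n$, put
\[
\psi(2^{-k}y)=(1-k/n)2^{-k}y.
\]
Extend $\psi$ affinely after cutting each trapezoid between consecutive levels along a diagonal. Let $\psi=z$ inside the last level and $\psi=\id$ outside the star. On each affine piece the derivative is $(1-k/n)I+O(1/n)$. This gives a small collapse that is constant near $z$. It can be performed simultaneously at all points of a closed discrete set.

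\smallskip\noindent\emph{Line collapses.}
Consider a line in the plane of a triangle $\sigma$. By the Hahn--Banach theorem there is a $1$-Lipschitz affine projection $x\mapsto x-\xi(x)\mathbf n$ onto it, where $\|\mathbf n\|=1$ and $\xi$ is affine. For a PL function $\varphi\ge0$ with $\Lip\varphi<1$, put
\[
\psi(x)=x-\med\bigl(-\varphi(x),\xi(x),\varphi(x)\bigr)\mathbf n.
\]
This map is the projection on $\{|\xi|\le\varphi\}$ and is $\id\pm\varphi\mathbf n$ elsewhere. Hence it is $(1+\Lip\varphi)$-Lipschitz, and it is non-decreasing on each line parallel to $\mathbf n$. We require $\varphi$ to vanish near those edges of $\sigma$ that do not lie on the given line. Then $\psi$ fixes $\partial\sigma$ and extends by the identity to a collapse of $Z$.

\smallskip\noindent\emph{Skeleton collapses.}
Let $\psi^0$ be a point collapse at all vertices $v$, constant on open neighborhoods $O_v$. In the interior of each edge choose a closed segment that covers the edge together with the two sets $O_v$. Let $\psi^1$ consist, in each triangle, of three line collapses along the edges, with disjoint supports and with $\varphi>0$ on the chosen segments. We call $\psi^0\circ\psi^1$ a \emph{skeleton collapse}. It can be taken small, and it maps a neighborhood of each closed edge into that edge. We also note that
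\begin{equation}\label{eq:opening}
\psi^i_t=(1-t)\psi^i+t\,\id\quad\text{is a homeomorphism for }0<t\le1,\ i=0,1.
\end{equation}
Here $t$ may depend on the vertex when $i=0$ and on the triangle when $i=1$.

\begin{lemm}\label{lemm:flatten}
Let $Y\subset Z$. Suppose that for each compact subset $A$ of an open triangle, $Y\cap A$ is covered by finitely many rectifiable curves. Then a small collapse maps $Y$ into the $1$-skeleton of a subdivision of $Z$.
\end{lemm}

\begin{proof}
A skeleton collapse, chosen first and applied last, takes care of a neighborhood of $Z^{(1)}$. It therefore suffices to map a finite union $K\subset\sigma^\circ$ of rectifiable curves into a graph by a small collapse supported in $\sigma^\circ$. Fix a small $\eps>0$ and a PL function $0\le\chi\le1$ supported in $\sigma^\circ$ and equal to $1$ near $K$. Let $\kappa>0$ be much smaller. The constants $C$ below do not depend on $\eps$ or $\kappa$.

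In Euclidean coordinates, $K$ has density $1$ and a tangent line at $\mathcal H^1$-almost every point \cite[Chapter 3]{Fa}. The tangent is an ordinary one because $K$ is a finite union of continua. By the Vitali theorem there are finitely many disjoint squares $Q_i\subset\sigma^\circ$, with half-sides $r_i<\kappa$, such that $K\cap Q_i\subset\{|\xi_i|\le\eps\kappa r_i\}$ and
\[
K'=K\setminus\bigcup_i\Int\bigl((1-\kappa)Q_i\bigr)\quad\text{satisfies}\quad\mathcal H^1(K')\le C\kappa.
\]
Here $Q_i$ is aligned with the tangent at its center, and $\xi_i$ belongs to the projection onto that tangent. In $Q_i$ apply the line collapse in which $\varphi$ is $\eps$ times the distance to the complement of $Q_i$. The resulting map is $(1+C\eps)$-Lipschitz and sends $K\setminus K'$ into a graph.

The image $K''$ of $K'$ is compact and has length at most $C\kappa$. Fix one projection $x-\xi(x)\mathbf n$, and cover $\xi(K'')$ by finitely many disjoint intervals of total length at most $C\kappa$. For each of the corresponding strips in turn, apply the line collapse about its midline with $\varphi=w\chi$, where $w$ is the half-length of the interval. Where $\chi=1$, this flattens the strip and translates the others. If $\kappa$ is small, the image of $K$ stays in $\{\chi=1\}$, so $K''$ is mapped into finitely many segments. These maps together move points by at most $C\kappa$ and have Lipschitz constant at most $\exp(C\kappa\Lip\chi)$. Since PL maps take graphs to graphs, the lemma follows.
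\end{proof}

\subsection{Proof of Proposition \ref{prop:balls}}

Put $s=\delta/n$. We compose maps of two types. At each stage, the image of $E$ lies in the union of a graph and at most $n$ \emph{active} balls $\overline B(x_i,r)$, where $r\le\delta$ is a multiple of $s$. We stop when $r=0$ or no active ball remains.

For a coordinate function $u$ and an active center $x_i$, let $a_i$ be the minimum of
\[
u(x_{i_1})-s+\sum_{j=1}^{k-1}\bigl(\|x_{i_{j+1}}-x_{i_j}\|-2s\bigr)_+
\]
over all sequences of active indices with $i_k=i$. Choose a minimizing sequence with distinct terms.

Suppose first that all the chosen sequences, for all coordinates, have at most $\sqrt n$ terms. Replace each coordinate $u$ by
\[
u'(x)=\min\Bigl\{u(x),\ \min_i\bigl[a_i+(\|x-x_i\|-s)_+\bigr]\Bigr\}.
\]
This function is PL and $1$-Lipschitz. We have $a_i\le u(x_i)-s$ and $a_i\le a_j+(\|x_i-x_j\|-2s)_+$, so $u'=a_i$ on $\overline B(x_i,s)$. Also $a_i\ge u(x_i)-(2\sqrt n-1)s$, so $|u'-u|\le2s\sqrt n$. The resulting map sends each active ball into a ball of radius $r-s$. This step occurs at most $n$ times.

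Otherwise some chosen sequence, for some coordinate $u$, has $k>\sqrt n$ terms. From $a_i\le u(x_i)-s$ we get
\[
\sum_{j=1}^{k-1}\Bigl(\|x_{i_{j+1}}-x_{i_j}\|-\bigl(u(x_{i_{j+1}})-u(x_{i_j})\bigr)\Bigr)\le2ns=2\delta.
\]
The summands are non-negative. Hence $\|y-y'\|\le|u(y)-u(y')|+2\delta$ for any two centers $y,y'$ in the sequence. For each other coordinate $v$, put $\gamma_v(t)=\min_y\bigl(v(y)+|t-u(y)|\bigr)$, where $y$ runs over these centers. Then $|v-\gamma_v\circ u|$ is at most $2\delta$ at the centers and at most $4\delta$ on their balls. Keep $u$ and replace each $v$ by $\med(v-4\delta,\gamma_v\circ u,v+4\delta)$. This $1$-Lipschitz PL map moves points by at most $4\delta$ and sends the $k$ balls into a polygonal arc. They cease to be active, and the other active balls are mapped into balls of the same radius. This step occurs fewer than $\sqrt n$ times.

The total displacement is at most $2ns\sqrt n+4\delta\sqrt n=6\delta\sqrt n$.\qed

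\section{Lipschitz maps into normed planes}\label{sec:extension}

A $1$-Lipschitz map into a normed plane does not in general extend with the same constant. We show that it nearly does so when it is already defined on most of a Lipschitz surface.

\begin{prop}\label{prop:extension}
Let $\|\cdot\|$ be a norm on $\R^2$, $B\subset\R^2$ a closed triangle, $\Lambda\ge1$ and $\eps>0$. There is $a>0$ with the following property. Let $\rho$ be a metric on $B$ that is $\Lambda$-bi-Lipschitz equivalent to the norm. Suppose that $\|x-y\|\le\rho(x,y)$ for all $x,y$ in a compact set $K\subset B$ with $|B\setminus K|<a$. Then there is a continuous map $H\colon B\to\R^2$ such that $\|H-\id\|\le\eps$ and
\[
\ell_{\|\cdot\|}(H\circ\gamma)\le(1+\eps)\ell_\rho(\gamma)\qquad\text{for every curve }\gamma\text{ in }B.
\]
\end{prop}

For each unit vector $e$, choose a functional $\lambda_e$ of norm $1$ with $\lambda_e(e)=1$, and let $P_ev=\lambda_e(v)e$. We write $|\cdot|$ for Euclidean norms and $p:A=\sum p_{ik}A_{ik}$ for matrices. A singular matrix has the form $p_{ik}=b_ie_k$ with $\|e\|=1$, and then $p:(I-P_e)=0$. Given $\eps>0$, compactness provides finitely many unit vectors $e_j$, with functionals $\lambda_j$ and projections $P_j$, such that
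\[
\Theta(p):=\min_j\ p:(I-P_j)<\eps\qquad\text{for all singular }p\text{ with }|p|\le1.
\]

The next lemma is a dual, planar form of the vanishing mass theorem \cite{GR}. We give a direct proof by heat flow. For heat flow and entropy methods in this subject, see also \cite{DGPR}.

\begin{lemm}\label{lemm:vanishing}
There is $a_0>0$ such that for every Borel set $E\subset\R^2$ with $|E|<a_0$ there are a Lipschitz map $W\colon\R^2\to\R^2$ and Borel functions $\theta_j\ge0$ with $\sum\theta_j\le1$, $\sum\theta_j=1$ on $E$, and
\[
|W|\le4\eps,\qquad\Bigl|DW-\sum_j\theta_j(I-P_j)\Bigr|\le4\eps\quad\text{a.e.}
\]
\end{lemm}

\begin{proof}
Consider the distributions $\sum\theta_j(I-P_j)+R-DW$, where the $\theta_j$ are as stated and $R,W$ are measurable and bounded by $4\eps$. They form a convex weakly compact set, and we must show that it contains $0$. Let $T$ be a smooth compactly supported matrix field, and put
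\[
\mu=|T|+|\Div T|,\qquad\nu=\Theta(T)\ \text{ on }E,\qquad\nu=\min(\Theta(T),0)\ \text{ off }E,
\]
with the divergence taken along rows. The minimum of the pairing with $T$ on our set is $\int\nu-4\eps\int\mu$. By the Hahn--Banach theorem, it suffices to prove that $\int\nu\le4\eps$ when $\int\mu=1$.

Let a subscript $t$ denote evolution by $\partial_t=\Delta$, and put
\[
p=T_t/\mu_t,\qquad q=\nu_t/\mu_t,\qquad l=\log\mu_t.
\]
In this proof, constants $C$ depend only on the norm, $\eps$ and the $P_j$. We have $|p|\le1$ and $|q|\le C$. Since $\Theta$ is a minimum of linear functions, $q\le\Theta(p)$. Thus $p$ is invertible with $|p^{-1}|\le C$ wherever $q\ge\eps$. Moreover $|\Div p+p\nabla l|=|\Div T_t|/\mu_t\le1$. Therefore
\begin{equation}\label{eq:drift}
|\nabla l|\le C(1+|\nabla p|)\qquad\text{on }\{q\ge\eps\}.
\end{equation}
The identities $(\partial_t-\Delta)q=2\nabla l\cdot\nabla q$ and $(\partial_t-\Delta)l=|\nabla l|^2$ give, for a smooth function $\Xi(q,l)$,
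\begin{equation}\label{eq:heat}
\frac d{dt}\int\mu_t\,\Xi=-\int\mu_t\Bigl(\Xi_{qq}|\nabla q|^2+2\Xi_{ql}\nabla q\cdot\nabla l+(\Xi_{ll}+\Xi_l)|\nabla l|^2\Bigr).
\end{equation}
For the bounded functions $\Xi$ used below, the integration is justified because $\mu_t$ has Gaussian decay and the derivatives of $p,q,l$ grow at most polynomially. Taking $\Xi=q^2$, and doing the same for the entries of $p$, we get
\begin{equation}\label{eq:energy}
\int_0^1\!\!\int\mu_t\bigl(|\nabla p|^2+|\nabla q|^2\bigr)\,dx\,dt\le C.
\end{equation}

Let $G$ be smooth and convex, with $G=0$ on $(-\infty,\eps]$, $0\le G'\le1$ and $G(q)\ge q-2\eps$. Given $\kappa>0$, choose $M$ and a smooth function $0\le b\le1$ with $b=1$ on $(-\infty,0]$, $b=0$ on $[\log M,\infty)$ and $|b'|,|b''|\le\kappa$. Put $J(t)=\int\mu_tG(q)b(l)$. In \eqref{eq:heat}, the term with $G''$ contributes non-positively. The other terms contain $b'$ or $b''$ and vanish where $q\le\eps$. By \eqref{eq:drift} and \eqref{eq:energy},
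\[
J(1)\le J(t)+C\kappa\qquad(0<t<1).
\]
Since $\mu_1\le1$, we have $J(1)\ge\int\nu-2\eps$. On the other hand,
\[
J(t)\le CM|E|+\int_{\R^2\setminus E}(\nu_t)_+ .
\]
The last integral tends to $0$ with $t$, because $\nu_t\to\nu$ in $L^1$ and $\nu\le0$ off $E$. Hence $\int\nu\le2\eps+C\kappa+CM|E|$. Choose first $\kappa$ and then $a_0$ small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:extension}]
We may assume $\eps<1/2$, and it is enough to obtain the conclusion with $C\eps$ in place of $\eps$. Now $C$ depends only on the norm, $B$ and $\Lambda$, while $C_\eps$ may also depend on $\eps$. Let $\delta(x)$ be the Euclidean distance from $x$ to $K$. For a small $\eta>0$, let $E$ be the union of the open Euclidean disks $B(x,\delta(x)/\eta)$ over $x\in B\setminus K$. The $5r$-covering lemma gives $|E|\le C\eta^{-2}a$. Once $\eta$ is fixed, we take $a$ so small that Lemma \ref{lemm:vanishing} applies to $E$. The Euclidean distance $r(x)$ from $x$ to $\R^2\setminus E$ is $1$-Lipschitz, and $\delta\le\eta r$ on $B$.

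Let $\zeta$ be a smooth probability density supported in $\{|z|\le\eps\}$, and put
\[
\overline W(x)=\int W(x+r(x)z)\zeta(z)\,dz,\qquad\bar\theta_j(x)=\int\theta_j(x+r(x)z)\zeta(z)\,dz.
\]
The maps $x\mapsto x+r(x)z$ are bi-Lipschitz with derivative $I+O(\eps)$. Hence
\begin{equation}\label{eq:average}
D(\id-\overline W)=\Bigl(1-\sum_j\bar\theta_j\Bigr)I+\sum_j\bar\theta_jP_j+O(\eps)\quad\text{a.e.}
\end{equation}
In particular, $\id-\overline W$ is $(1+C\eps)$-Lipschitz for the norm. On $E$ the functions $\bar\theta_j$ are locally Lipschitz, with $\sum\bar\theta_j=1$ and $\sum|\nabla\bar\theta_j|\le C_\eps/r$.

By McShane's theorem, $\lambda_j|_K$ extends to a $1$-Lipschitz function $\phi_j$ on $(B,\rho)$. It satisfies $|\phi_j-\lambda_j|\le C\delta\le C\eta r$. Define
\[
H=\id-\overline W+\sum_j\bar\theta_j(\phi_j-\lambda_j)e_j.
\]
This map is continuous, and it is $C\eps$-close to the identity if $a$ is small. On $K$ it equals $\id-\overline W$, so it is $(1+C\eps)$-Lipschitz there with respect to $\rho$. On $B\setminus K\subset E$, formula \eqref{eq:average} gives
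\[
DH=\sum_j\bar\theta_j\,e_j\otimes d\phi_j+O(\eps+C_\eps\eta)\quad\text{a.e.}
\]
Choose $\eta$ with $C_\eps\eta\le\eps$. Near any $x_0\in B\setminus K$, the map $H$ then differs by a $C\eps$-Lipschitz map from $\sum\bar\theta_j(x_0)\phi_je_j$, which is $1$-Lipschitz with respect to $\rho$. Lemma \ref{lemm:paste} completes the proof.
\end{proof}

\section{From Lipschitz maps to homeomorphisms}\label{sec:homeo}

Throughout this section $X$ is a length surface and $Z$ is a complex.

\subsection{Monotone fillings}

The first lemma adapts the results of Petrunin and Stadler \cite{PS1,PS2} to our setting. We include a proof.

\begin{lemm}\label{lemm:saddle}
Let $D\subset X$ be a closed disk and $\Delta$ a convex polygon in a normed plane. Let $f$ be an $L$-Lipschitz map from $D$ to this plane that takes $\partial D$ monotonically onto $\partial\Delta$. For every $L'>L$ there is an $L'$-Lipschitz cell-like map $D\to\Delta$ that agrees with $f$ on $\partial D$.
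\end{lemm}

\begin{proof}
After a slight change of the norm and of $L$, we may assume that the norm is strictly convex. Join all pairs of distinct points of a countable dense subset of $\Int D$ by rectifiable curves $\gamma_k$ in $\Int D$. By the Arzel\`a--Ascoli theorem, some map $u$ minimizes $\sum2^{-k}\ell(u\circ\gamma_k)/\ell(\gamma_k)$ among the $L$-Lipschitz maps with the given boundary values.

Let $H$ be an open half-plane, and suppose that a component $O$ of $u^{-1}(H)$ misses $\partial D$. On $O$, compose $u$ with a norm-one projection onto $\partial H$. The new map is still $L$-Lipschitz, since a curve in $X$ that leaves $O$ passes through a point where $u$ is unchanged. No curve becomes longer. The set $O$ is not dense, since $u(\partial D)\not\subset\partial H$, so some $\gamma_k$ enters $O$ from outside. Its image becomes strictly shorter, because the projection strictly shortens every vector not parallel to $\partial H$. This contradicts minimality.

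Thus every component of $u^{-1}(H)$ meets $\partial D$. Since $u^{-1}(H)\cap\partial D$ is connected or empty, so is $u^{-1}(H)$. In particular $u(D)\subset\Delta$, and equality holds by degree. View $D$ as a disk in the plane. For a closed convex set $A$, every component of $D\setminus u^{-1}(A)$ meets $\partial D$, so $\check H^1(u^{-1}(A))=0$. The preimage of a closed half-plane is a decreasing intersection of continua, or is empty. Since $D$ is unicoherent, the preimage of each line that meets $\Delta$ is connected, and hence acyclic.

Fix $z\in\Delta$, and let $\mathcal A$ be the group of locally constant integer-valued functions on $u^{-1}(z)$, modulo constants. For a direction $\theta\in\mathbb S^1$, let $\mathcal A_\theta$ consist of the classes that extend in a locally constant way to the preimage of the ray from $z$ in direction $\theta$. The Mayer--Vietoris sequence gives $\mathcal A=\mathcal A_\theta\oplus\mathcal A_{-\theta}$. Write $\alpha=\alpha_\theta+\alpha_{-\theta}$ accordingly. A locally constant function on a compact set extends to a neighborhood, so each element of $\mathcal A_\theta$ lies in $\mathcal A_{\theta'}$ for all $\theta'$ near $\theta$. Hence $\alpha_\theta$ is locally constant in $\theta$, and therefore constant. It follows that $\alpha_\theta=\alpha_{-\theta}\in\mathcal A_\theta\cap\mathcal A_{-\theta}=0$. Thus $\mathcal A=0$ and $u^{-1}(z)$ is acyclic.
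\end{proof}

\subsection{Monotone curves}

The next two lemmas provide the boundary values needed in Lemma \ref{lemm:saddle}.

\begin{lemm}\label{lemm:core}
Let a number $\kappa_\sigma>0$ be given for each triangle $\sigma$ of $Z$. There are a small collapse $\psi$, mapping a neighborhood of $Z^{(1)}$ into $Z^{(1)}$, and numbers $\delta_\sigma>0$ with the following property. Let $U$ be a length surface without boundary, $h\colon U\to\sigma^\circ$ a cell-like map, and $f\colon U\to\sigma$ an $L$-Lipschitz map with $\|f-h\|\le\delta_\sigma$. Then there are a $(1+\kappa_\sigma)L$-Lipschitz map $f'\colon U\to\sigma$ and a closed disk $D\subset U$ such that:
\begin{enumerate}[label=\normalfont(\roman*)]
\item $\|f'-f\|\le\kappa_\sigma$, and $f'=\psi\circ f$ outside a compact set;
\item $f'$ maps $\partial D$ monotonically onto $\partial\sigma$;
\item $f'$ maps a neighborhood of $U\setminus\Int D$ into $\partial\sigma$.
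\end{enumerate}
\end{lemm}

\begin{proof}
Let $\psi=\psi''\circ\psi'$, where $\psi'$ is a small skeleton collapse and $\psi''$ is a small point collapse at the vertices. Fix $\sigma$, with cyclically oriented edges $e_1,e_2,e_3$, and rescale $U$ so that $L=1$. Let $L_0=\Lip(\psi'|_\sigma)$, and let $L_1$ be slightly larger than $L_0$.

Let $c=c_1c_2c_3$ be the boundary of a slightly smaller concentric copy of $\sigma$, and let $\sigma_0$ be a slightly smaller copy still. If both are close enough to $\sigma$, then $\psi'$ maps $c_i$ monotonically onto $e_i$ and maps an open neighborhood $O_i\subset\sigma^\circ$ of $c_i$ into $e_i$. It also maps a neighborhood in $\sigma$ of $\overline{\sigma\setminus\sigma_0}$ into $\partial\sigma$. Constants $C$ depend only on these data, and $\delta=\delta_\sigma$ is small in terms of them.

Preimages of open disks under $h$ are connected. Hence there is a closed polygonal path $\beta=\beta_1\beta_2\beta_3$ in $U$ such that $h\circ\beta$ is $\delta$-close to $c$. Let $U_i$ be the component of $f^{-1}(O_i)$ containing $\beta_i$, with its length metric. Since $h$ is proper and close to the $1$-Lipschitz map $f$, closed $C\delta$-neighborhoods of $\beta_i$ in $U_i$ are compact. In particular, the short geodesics used below exist.

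Identify $e_i$ with $[0,a]$, and let $u=\psi'\circ f$ on $U_i$. This function is $L_0$-Lipschitz. There are a number $\tau=a/n\le C\delta$ and a non-decreasing surjection $m\colon[0,1]\to[0,a]$ with $|u\circ\beta_i-m|\le\tau$. Choose $0=t_0<\dots<t_n=1$ with $m(t_k)=k\tau$, and put
\[
F_k=\beta_i([0,t_k]),\qquad v(x)=\min_k\bigl(k\tau+L_1\dist(x,F_k)\bigr).
\]
Then $v\le u+2\tau$ on $\beta_i$. Since $u\le(k+1)\tau$ on $F_k$, an index $k$ attaining the minimum at $x$ satisfies
\begin{equation}\label{eq:near}
(L_1-L_0)\dist(x,F_k)\le v(x)-u(x)+\tau.
\end{equation}

We construct a polygonal path from $\beta_i(1)$ to $\beta_i(0)$ along which $v$ is non-increasing. At the current point of $\beta_i$, take the least minimizing index $k$, and follow a geodesic to a nearest point of $F_k$. By \eqref{eq:near}, its length is at most $C\delta$. Along it $v$ decreases at rate $L_1$ to the value $k\tau$, so the inequality $v\le u+2\tau$ persists. If $k=0$, we have arrived. Otherwise follow $\beta_i$ backward within $F_k$ until some smaller index is minimizing. This happens at the latest on reaching $F_{k-1}$, and until then $v=k\tau$. Now repeat. The index decreases each time, so the process ends. Let $\alpha_i$ be the reverse of the resulting path.

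Put $u'=\min(u,v-2\tau)_+$. This function is $L_1$-Lipschitz, and it is non-decreasing and piecewise linear along $\alpha_i$. By \eqref{eq:near}, we have $u-3\tau\le u'\le u$, and $u'=u$ outside the $C\delta$-neighborhood of $\beta_i$. Also $u'=u$ where $u=0$. Since $\psi'\circ f$ maps $U_i\cap U_{i+1}$ to the initial vertex of $e_{i+1}$, the three modifications take place on disjoint sets. Make all three, and compose with $\psi''$ to obtain $f'$. For small $\delta$, the map $\psi''$ is constant within distance $3\tau$ of each vertex. Hence $f'$ runs monotonically once around $\partial\sigma$ along $\alpha_1\alpha_2\alpha_3$.

This closed path consists of finitely many pieces on which $f'$ is injective or constant. Replace each maximal constant piece by an arc, or a point, in its trace with the same endpoints. We obtain a Jordan curve. Since $U$ is contractible, it is an open disk, and the curve bounds a closed disk $D$. This gives (i) and (ii). The curve $h(\partial D)$ lies within $C\delta$ of $c$ and, being close to $f'(\partial D)$, winds once around $\sigma_0$. So the connected set $h^{-1}(\sigma_0)$ meets $D$ and misses $\partial D$, and it lies in $\Int D$. Its complement is mapped by $f'$ into $\partial\sigma$, which gives (iii).
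\end{proof}

A map $f\colon X\to Z$ is \emph{piecewise monotone} on an arc if the arc splits into finitely many subarcs, each mapped monotonically into an edge. An arc $\alpha$ is \emph{adapted} to $f$ if $f|_\alpha=\phi\circ s$, where $s\colon X\to\R$ is $1$-Lipschitz and monotone along $\alpha$, and $\Lip\phi<1$. Geodesics are adapted to every strictly short map.

\begin{lemm}\label{lemm:straighten}
Let $f\colon X\to Z$ be proper and strictly short, and let $O\subset X$ be open with $f(O)\subset Z^{(1)}$. Consider a family of adapted arcs in $O$ that is locally finite in $X$ and whose members meet only at endpoints. After composing with small point collapses, one can make $f$ piecewise monotone on all these arcs by an arbitrarily small change that keeps it strictly short. The change is supported arbitrarily near compact subarcs of their interiors, and near each such subarc the old and new values lie in one edge of $Z$.
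\end{lemm}

\begin{proof}
After a point collapse at the vertices, each point of $O$ has a neighborhood mapped into a single edge. Subdivide the arcs so that each has such a neighborhood, and apply a point collapse at the images of their endpoints. Near one arc $\alpha$ we can now regard $f$ as real-valued, and $\phi$ is constant near the ends of the interval $s(\alpha)$. Let $\phi_1$ be a PL interpolant of $\phi$ that agrees with $\phi$ near these ends and satisfies $|\phi_1-\phi|\le\delta$. Extend it to $\R$ by constants. Replace $f$ by
\[
(1-\chi)f+\chi\med(f-\delta,\phi_1\circ s,f+\delta).
\]
Here $\chi$ is a Lipschitz cutoff, fixed before $\delta$, that equals $1$ on a compact interior subarc outside of which $\phi_1\circ s=f$ on $\alpha$. The new map equals $\phi_1\circ s$ on $\alpha$, and it lies between $f$ and $\phi_1\circ s$. Near $\alpha$ its Lipschitz constant is at most $\max(\Lip f,\Lip\phi)+\delta\Lip\chi$, which is less than $1$ for small $\delta$.
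\end{proof}

\subsection{Factoring through a triangulated surface}

Call $f\colon X\to Z$ \emph{sheeted} if it is proper, strictly short and piecewise monotone on compact arcs of $\partial X$, and if for each triangle $\sigma$ it restricts to a cell-like map from each component of $f^{-1}(\sigma^\circ)$ onto $\sigma^\circ$. These components are the \emph{sheets}. They lie in $\Int X$, and by properness there are finitely many over each triangle. A sheeted map remains sheeted after subdividing $Z$ or composing with a small collapse.

\begin{prop}\label{prop:factor}
Let $f\colon X\to Z$ be sheeted and $\eta>0$. There are a triangulated surface $M$, a locally Lipschitz admissible map $\Phi\colon X\to M$ with fibers of diameter less than $\eta$, and a proper PL map $g\colon M\to Z$, such that $g\circ\Phi$ is strictly short and arbitrarily close to $f$.

If $Z$ is a surface and $f$ is admissible, then $g$ maps $\partial M$ monotonically onto $\partial Z$, and each point outside a $1$-dimensional subpolyhedron has exactly one preimage under $g$.
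\end{prop}

\begin{proof}
Begin by subdividing $Z$ finely. We modify $f$ a bounded number of times, keeping its name. Each time, the old and new values at any point lie in a common simplex of this subdivision. This guarantees closeness and properness.

\smallskip\noindent\emph{Step 1: Disks in the sheets.}
Apply Theorem \ref{thm:CR} to $\Int X$, with its own length metric, to get triangles of diameter less than $\eta/3$. Let $\Gamma$ be the union of their boundaries. The preimage of a compact subset of an open triangle of $Z$ is compact in $\Int X$, so Lemma \ref{lemm:flatten} applies to $f(\Gamma)$. After a collapse and a subdivision, the sheets miss $\Gamma$ and therefore have diameter less than $\eta/3$.

Apply Lemma \ref{lemm:core} with $h=f$ on each sheet, and use $\psi\circ f$ off the sheets. We obtain a locally finite family of disjoint closed disks $D_i\subset\Int X$. Each $D_i$ is mapped into a triangle $\sigma_i$, with $\partial D_i$ mapped monotonically onto $\partial\sigma_i$. A neighborhood of $W=X\setminus\bigcup\Int D_i$ is mapped into $Z^{(1)}$.

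\smallskip\noindent\emph{Step 2: A cell decomposition of $W$.}
Divide each $\partial D_i$ into three arcs mapped onto the edges of $\sigma_i$. After a point collapse at the vertices of $Z$, each of these arcs and each point of $W$ has a neighborhood mapped into a single edge. Choose a locally finite regular cell decomposition of $W$ in which these arcs are edges, and in which each face has diameter less than $\eta/3$ and a neighborhood mapped into a single edge of $Z$. To do so, cut off a thin two-sided face along each of the arcs and triangulate the rest finely. By the Schoenflies theorem, we can move the interior edges slightly so that they are polygonal on all compact subarcs of their interiors.

Apply a point collapse at the images of the vertices, so that $f$ is constant near each vertex. Then apply Lemma \ref{lemm:straighten} to geodesics covering the remaining parts of the interior edges. Now $f$ is piecewise monotone on every edge, and each face is still mapped into an edge of $Z$.

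\smallskip\noindent\emph{Step 3: Cutting along level sets.}
On a face $R$, regard $f$ as real-valued and write $f=\bar f\circ q$, with $q\colon R\to Y$ monotone and $\bar f$ light. The space $Y$ is a unicoherent Peano continuum of dimension at most $1$, that is, a dendrite or a point \cite{Wh}. Each monotone subarc of $\partial R$ is mapped by $q$ onto a point or an arc on which $\bar f$ is injective. Hence $Y_R=q(\partial R)$ is a finite tree. Compose $q$ with the monotone retraction of $Y$ onto $Y_R$, call the result $q_R$, and replace $f$ by $\bar f\circ q_R$. The new map agrees with the old one on a closed set containing $\partial R$, and it is locally constant on the rest of $R$. So it is still strictly short.

Let $S\subset Z^{(1)}$ consist of the vertices of $Z$ and, for every $R$, the values at the vertices of $R$, at the endpoints of the monotone subarcs of $\partial R$, and at the branch points of $Y_R$. This set is closed and discrete by properness. Let $I$ be a component of $Z^{(1)}\setminus S$. A \emph{strand} over $I$ is a component of the preimage of $I$ in the $1$-skeleton of $W$. It is an open arc mapped monotonically onto $I$.

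Each component $\tau$ of $Y_R\cap\bar f^{-1}(I)$ is an open arc mapped homeomorphically onto $I$. Exactly two strands of $\partial R$ are mapped onto $\tau$. Indeed, a closed curve covering a tree crosses $\tau$ at least twice. If there were three strands, two fibers of $q_R$ would be disjoint continua in a disk, each meeting the same three disjoint boundary arcs, which is impossible.

Fix a small point collapse $\psi$ at $S$, but do not yet compose with it. In each $I$ choose points $a_I<b_I$ such that $\psi$ is constant on each component of $Z^{(1)}\setminus\bigcup_I(a_I,b_I)$. On each strand over $I$, mark one point over $a_I$ and one over $b_I$. Compose $f$ with a point collapse at all the points $a_I,b_I$, supported away from $S$.

Each $\tau$ now contains disjoint open intervals $J_a,J_b$, around the points over $a_I,b_I$, such that $f=a_I$ on $q_R^{-1}(J_a)$ and $f=b_I$ on $q_R^{-1}(J_b)$. These two sets are connected and relatively open in $R$. In each of them join the two marked points by a crosscut of $R$ that contains a geodesic subarc. All crosscuts are disjoint. The two crosscuts of $\tau$ and the subarcs of the two strands between the marked points bound a quadrilateral $Q_\tau$. The two components of $Y_R\setminus\tau$ have connected preimages that miss $\partial Q_\tau$ and meet $\partial R$. Hence $q_R(Q_\tau)\subset\tau$. Each fiber between $J_a$ and $J_b$ meets $Q_\tau$ and misses the crosscuts, so it lies in $Q_\tau$. On the remaining pieces of $R$ the map $f$ therefore omits every interval $(a_I,b_I)$, and $\psi\circ f$ is constant.

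\smallskip\noindent\emph{Step 4: The surface $M$.}
We now have a regular cell decomposition of $X$. Its faces are the disks $D_i$, the quadrilaterals, and disks on which $\psi\circ f$ is constant. Call an edge \emph{principal} if it lies in some $\partial D_i$ or joins the marked points of a strand. After subdividing non-principal edges, every face has at least three edges.

Every edge $e$ has a Lipschitz monotone surjection $s_e\colon e\to[0,1]$ that is constant near the endpoints. On a principal edge, take $f$ followed by an affine map. On an edge containing a geodesic, let $s_e$ vary linearly on the middle third of that geodesic. Any other edge lies in $\partial X$. Take a short subarc $[p,p']$ of its interior. If $x$ precedes $y$ on this subarc, then geodesics from $p$ to $y$ and from $x$ to $p'$ lie in a half-disk and must meet. Hence $d(p,x)+d(y,p')\le d(p,y)+d(x,p')$. So $d(\cdot,p)-d(\cdot,p')$ is monotone on $[p,p']$, and we obtain $s_e$ by truncating and rescaling it.

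Assign a polygon to each face as follows. To $D_i$ assign $\sigma_i$, with boundary map $f$. To $Q_\tau$ assign $[a_I,b_I]\times[0,t]\subset\ell^\infty_2$, with boundary map $(f,tv)$. Here $v$ equals $0$ and $1$ on the two strands, and it is a monotone affine function of $s_e$ on each edge of the crosscuts. To any other face assign any convex polygon with the same number of sides, with boundary map given by the functions $s_e$. All these boundary maps are Lipschitz, since they are Lipschitz on edges and constant near vertices. Extend $v$ to a Lipschitz function on $Q_\tau$, and choose $t=t_\tau$ so small that $\Lip(f,tv)<1$. By Lemma \ref{lemm:saddle}, each boundary map extends to a Lipschitz cell-like map onto its polygon, with constant less than $1$ in the first two cases.

Glue the polygons by matching the parameters $s_e$. This gives a PL surface $M$, with the same cell structure as $X$, and a locally Lipschitz proper map $\Phi\colon X\to M$. A fiber of $\Phi$ that meets the $1$-skeleton does so in a tree. It is obtained from this tree by attaching finitely many acyclic sets, each along an arc or a point, which are disjoint off the tree. Hence all fibers are acyclic, and $\Phi$ is admissible. Each fiber lies in a union of faces with a common point, so its diameter is less than $\eta$.

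Define $g$ to be $\psi$ on the triangles $\sigma_i$, $\psi$ of the first coordinate on the rectangles, and the constant value of $\psi\circ f$ on the other polygons. These definitions agree on edges, since there $g\circ\Phi=\psi\circ f$. The map $g\circ\Phi$ is strictly short on every face, provided $\psi$ and the later losses in the Lipschitz constant are small enough.

If $f$ was admissible, there is exactly one disk $D_i$ over each triangle of $Z$. Moreover, on $\partial X$ we only composed $f$ with collapses. This proves the last assertion.
\end{proof}

\subsection{Proof of Theorem \ref{thm:youngs}}

Let $f\colon X\to P$ be admissible and strictly short, and let $\eta>0$. We claim that there is another such map, arbitrarily close to $f$, whose fibers have diameter less than $\eta$.

The claim implies the theorem. Indeed, take a compact exhaustion $(K_n)$ of $X$, and apply the claim repeatedly to get maps $f_n$ with fibers of diameter less than $1/n$. There is $m_n>0$ such that $\|f_n(x)-f_n(y)\|\ge m_n$ whenever $x,y\in K_n$ and $d(x,y)\ge1/n$. Make the later changes sum to less than $m_n/3$ on $K_n$. Also make all changes so small that the maps $f_n$ converge to a proper surjection onto $P$ that is as close to $f$ as required. The limit is $1$-Lipschitz and injective, and hence a homeomorphism.

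To prove the claim, note that $f$ is sheeted, and take $M,\Phi,g$ from Proposition \ref{prop:factor}. Beforehand, fix a locally finite cover of $P$ by small open disks and half-disks $B$ with connected complements. Take $g\circ\Phi$ so close to $f$ that the two are homotopic, that $f$ maps each fiber of $g\circ\Phi$ into some $B$, and that each set $g(\Phi(f^{-1}(P\setminus B)))$ has interior points. Since $f$ and $\Phi$ are homotopy equivalences, so is $g$. Subdivide so that $g$ is simplicial. Each triangle of $P$ is then the image of exactly one triangle of $M$, which we call \emph{non-degenerate}.

\smallskip\noindent\emph{Step 1: Removing circles.}
The preimage of the midpoint of an edge $e$ of $P$ is a finite graph with degrees at most $2$. Its ends occur at non-degenerate triangles and on $\partial M$, and there are exactly two of them. So it consists of one arc, possibly degenerate, and some circles. The union $\Lambda$ of all these arcs and all open non-degenerate triangles is connected. It meets each component of $\partial M$.

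Let $c$ be one of the circles. It is null-homotopic, so it separates $M$. Let $\Sigma_c$ be the side that does not contain $\Lambda$. Choose $B$ with $\Phi^{-1}(c)\subset f^{-1}(B)$. The connected set $\Phi(f^{-1}(P\setminus B))$ misses $c$ and meets $\Lambda$. Hence $\Phi^{-1}(\Sigma_c)\subset f^{-1}(B)$. The sets $\Sigma_c$ miss $\partial M$, form a locally finite family, and are pairwise nested or disjoint.

In the triangles crossed by $c$, the vertices outside $\Sigma_c$ are all mapped to the same endpoint of $e$. For each maximal $\Sigma_c$, send every vertex in $\Sigma_c$ to this endpoint. On each triangle the new simplicial map is either unchanged or constant, so $g\circ\Phi$ remains strictly short. Since the sets $B$ are small, $g\circ\Phi$ remains close to $f$, and $g$ remains a homotopy equivalence. The preimage of every midpoint is now a single arc or point.

\smallskip\noindent\emph{Step 2: Replacing $g$ by a homeomorphism.}
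Let $\psi^0\circ\psi^1$ be a small skeleton collapse of $P$. Decompose a thin regular neighborhood of $P^{(1)}$ into PL disks $N_v$ around the vertices and bands $N_e$ along the edges. Choose them so that $\psi^1_t(N_v)\subset O_v$ for all $t\in[0,1]$, and so that $N_e$ consists of one parallelogram in each triangle adjacent to $e$. These parallelograms have a common base $e'\subset e$, and $\psi^1$ projects them onto $e'$ along their lateral sides.

We define a locally bi-Lipschitz homeomorphism $k\colon M\to P$. Over the complement of the neighborhood, let $k=g$. By Step 1, $g^{-1}(N_e)$ consists of copies of the parallelograms and a strip $g^{-1}(e')$, which is a product of $e'$ with an arc or a point. So $k$ extends to a bi-Lipschitz homeomorphism $g^{-1}(N_e)\to N_e$ with $\psi^1\circ k=\psi^1\circ g$. The set $g^{-1}(N_v)$ is a compact PL surface whose frontier in $M$ is a circle, or an arc if $v\in\partial P$. It is connected because $M$ is. It has one boundary component, since $g$ is monotone on $\partial M$. All its loops are null-homotopic in $M$, so their intersection numbers modulo $2$ vanish. Hence it is a disk, and $k$ extends to a bi-Lipschitz homeomorphism from it onto $N_v$.

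With the notation of \eqref{eq:opening}, consider
\[
f'=\psi^0_s\circ\psi^1_t\circ k\circ\Phi.
\]
This map is admissible, is close to $f$, and has the same fibers as $\Phi$. Off the preimages of the disks $N_v$, we have $\psi^1_t\circ k=(1-t)\psi^1\circ g+tk$. So $f'$ is strictly short there, for every $s$, if $t$ is small enough in each triangle. Now fix $t$. On $O_v$ the map $\psi^0_s$ is a homothety of ratio $s$. Hence $f'$ is also strictly short on the preimage of $N_v$ if $s$ is small enough at $v$. This proves the claim.\qed

\begin{cor}\label{cor:sheeted}
Let $f\colon X\to Z$ be sheeted. There are a normed polyhedral surface $P$, a strictly short homeomorphism $h\colon X\to P$ and a $1$-Lipschitz map $g\colon P\to Z$ such that $g\circ h$ is arbitrarily close to $f$.
\end{cor}

\begin{proof}
Take $M,\Phi,g$ from Proposition \ref{prop:factor}, with $g$ affine on simplices. Let $V$ be the normed space containing $Z$. For positive numbers $t=(t_v)$ indexed by the vertices of $M$, embed $M$ linearly in $V\oplus_1\ell^\infty$ by $v\mapsto(g(v),t_v\mathbf e_v)$, where the $\mathbf e_v$ are the coordinate vectors. Call the resulting normed polyhedral surface $M_t$. The map $g$ is $1$-Lipschitz on it. If the $t_v$ are small enough, then $\Phi\colon X\to M_{2t}$ is strictly short. By Theorem \ref{thm:youngs}, it is close to a $1$-Lipschitz homeomorphism $h$. The identity $M_{2t}\to M_t$ has Lipschitz constant less than $1$ on each simplex, so we can take $P=M_t$.
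\end{proof}

\section{Building the approximating surfaces}\label{sec:build}

\subsection{Coordinates on a triangle}

Let $T$ be a convex triangle and let $p_1,\dots,p_N\in\partial T$ be distinct points in cyclic order, with $N\ge3$. Put $\omega=e^{2\pi i/N}$ and $u=(u_1,\dots,u_N)$, where $u_j=d(p_j,\cdot)$. Define
\[
\rho_T(x,y)=\tfrac12\osc\bigl(u(x)-u(y)\bigr),\qquad\Pi(x)=\sum_{j=1}^N\omega^ju_j(x)\in\C,
\]
where $\osc w=\max_jw_j-\min_jw_j$. Then $\rho_T\le d$, with equality on pairs $p_j,p_k$. Consequently,
\begin{equation}\label{eq:boundary}
\rho_T\ge d-4\delta\ \text{ on }\partial T\quad\text{if the points }p_j\text{ are $\delta$-dense in }\partial T.
\end{equation}

\begin{lemm}\label{lemm:coordinates}
There is $C=C(N)$ such that
\[
C^{-1}\rho_T(x,y)\le|\Pi(x)-\Pi(y)|\le C\rho_T(x,y).
\]
The fibers of $\Pi$ are acyclic. The set $\Omega=\Pi(T)\setminus\Pi(\partial T)$ is open in $\C$ and has full measure in $\Pi(T)$.
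\end{lemm}

\begin{proof}
The upper bound holds because $\sum\omega^j=0$. For the lower bound, put $w=d(\cdot,x)-d(\cdot,y)$ and $w_j=w(p_j)$. The function $w$ is non-decreasing along geodesics toward $y$ and non-increasing along geodesics toward $x$. Thus the sets $\{w>t\}$ and $\{w\le t\}$ are path connected in the disk $T$. It follows that $I_t=\{j:w_j>t\}$ is a cyclic interval.

Let $w_a$ and $w_b$ be the largest and smallest of the $w_j$. For $w_b<t<w_a$, the interval $I_t=\{k,\dots,l\}$ contains $a$ but not $b$, and
\[
(\omega^{1/2}-\omega^{-1/2})\sum_{j\in I_t}\omega^j=\omega^{l+1/2}-\omega^{k-1/2}.
\]
The chord on the right crosses the line through $\omega^a$ and $\omega^b$, always in the same direction. Its component normal to that line is at least some $c(N)>0$. The lower bound now follows from
\[
\Pi(x)-\Pi(y)=\int_{w_b}^{w_a}\sum_{j\in I_t}\omega^j\,dt.
\]

Fix $x_0\in T$, and put $v_j=u_j-u_j(x_0)$ and $V_j=\{v_j=\min_kv_k\}$. By the first part, the fiber through $x_0$ is $\bigcap_jV_j$. Along a geodesic toward $p_j$, all differences $v_j-v_k$ are non-increasing. So each $V_j$ is connected, and so is every non-empty union $V$ of these sets, since they all contain $x_0$. A point outside $V$ lies in some other $V_k$, and a geodesic from it to $p_k$ avoids $V$. Hence every component of $T\setminus V$ meets $\partial T$, and $V$ is acyclic. If all non-empty unions of a finite family of compact sets are acyclic, then so is their intersection, by the Mayer--Vietoris sequence and induction. Thus the fibers are acyclic.

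By Moore's theorem $\Omega$ is a $2$-manifold without boundary, so it is open by invariance of domain. Finally, $\Pi(\partial T)$ has finite length and hence zero area.
\end{proof}

Call a map $f\colon T\to\ell^\infty_m$ \emph{tame} if there are finitely many disjoint closed disks $D_i\subset\Int T$ and cell-like maps $h_i\colon D_i\to\sigma_i$ onto planar triangles, with $h_i(\partial D_i)=\partial\sigma_i$, such that $f$ is a PL function of $h_i$ on $D_i$ and maps $T\setminus\bigcup D_i$ into a graph. Composing with a PL map preserves tameness.

\begin{lemm}\label{lemm:tame}
Let $f\colon T\to\ell^\infty_m$ be $L$-Lipschitz with respect to $\rho_T$, and let $L'>L$ and $\eta>0$. There are an $L'$-Lipschitz map $f_1\colon T\to\ell^\infty_m$, equal to $f$ near $\partial T$, and a $1$-Lipschitz PL map $\Psi$ of $\ell^\infty_m$, such that $\|f_1-f\|\le\eta$, $\|\Psi-\id\|\le\eta$ and $\Psi\circ f_1$ is tame.
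\end{lemm}

\begin{proof}
Constants $C$ depend only on $T$, the points $p_j$ and $L'$. By Lemma \ref{lemm:coordinates}, $\rho_T$ descends to a metric $\rho(z,z')=\|F(z)-F(z')\|$ on $\Pi(T)$. Here $F$ is a bi-Lipschitz map into $\R^N$ modulo constant vectors, with the norm $\frac12\osc$. Also $f=G\circ\Pi$ with $G$ Lipschitz.

At almost every $z_0\in\Omega$, the maps $F$ and $G$ are differentiable, and $F$ agrees with a $C^1$ map on a closed set of density $1$ at $z_0$ \cite[3.1.16]{Fe}. Fix such a point, and put $\|v\|_0=\|DF(z_0)v\|$ and $A=DG(z_0)$. The norm $\|\cdot\|_0$ is $C$-equivalent to the Euclidean norm, and $\|Av\|\le L\|v\|_0$. For each $\kappa>0$, the inequality $\|z-z'\|_0\le(1+\kappa)\rho(z,z')$ holds on a compact set of density $1$ at $z_0$.

Fix a small $\theta>0$ and a much smaller $\kappa$. Let $\sigma$ be an equilateral triangle of fixed orientation, with center $z_0$ and small side $r$. Let $\sigma^+\subset\Omega$ be its concentric enlargement by the factor $1+\theta$. Put $U=\Pi^{-1}(\sigma^\circ)$ and $U^+=\Pi^{-1}(\Int\sigma^+)$. Apply Lemma \ref{lemm:core} at unit scale to the equilateral tiling of $(\R^2,\|\cdot\|_0)$, and rescale so that $\sigma$ is a tile. This gives a $(1+\kappa)$-Lipschitz collapse $\psi$ that moves points by at most $\kappa r$, and a tolerance $\delta r$, where $\delta\le\kappa$ is independent of $r$.

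For all small $r$, Proposition \ref{prop:extension}, rescaled, gives a map $H\colon\sigma^+\to(\R^2,\|\cdot\|_0)$ that is $\delta r$-close to the identity and multiplies $\rho$-lengths by at most $(1+\kappa)^2$. Using a smaller error there and contracting slightly toward $z_0$, we also arrange that $H(\sigma)\subset\sigma$. Apply Lemma \ref{lemm:core} on $U$ to $\Pi$ and $H\circ\Pi$, and then apply Lemma \ref{lemm:saddle} to the resulting disk $D$. We obtain a locally $(1+\kappa)^4$-Lipschitz map $w\colon U^+\to(\R^2,\|\cdot\|_0)$ such that:
\begin{itemize}
\item $w=\psi\circ H\circ\Pi$ off $U$, and $\|w-\Pi\|_0\le3\kappa r$ off $D$;
\item $w$ restricts to a cell-like map $D\to\sigma$, and $w(U\setminus\Int D)\subset\partial\sigma$.
\end{itemize}
Let $0\le\chi\le1$ be a cutoff supported in $\Int\sigma^+$, equal to $1$ on $\sigma$, with $\Lip\chi\le C/(\theta r)$. On $U^+$ replace $f$ by
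\begin{equation}\label{eq:replace}
f+(\chi\circ\Pi)\bigl(G(z_0)+A(w-z_0)-f\bigr).
\end{equation}
This changes $f$ by at most $Cr$. On $U$ the new map is an affine function of $w$. Off $D$, the expression in the large parentheses has norm at most $C\kappa r$ when $r$ is small. So the new map has local Lipschitz constants at most $L(1+\kappa)^4+C\kappa/\theta\le L'$.

By the Vitali theorem, there are finitely many disjoint such triangles $\sigma_i^+$ that cover $\Omega$ up to area $\theta$. Let $f_1$ result from making the replacement \eqref{eq:replace} for all of them. The compact set $N_0=\Pi(T)\setminus\bigcup\sigma_i^\circ$ has area at most $C\theta$. On $\Pi^{-1}(N_0)$ we have $f_1=G_1\circ\Pi$, where $G_1$ is obtained by adding to $G$, in each $\sigma_i^+$, the term
\[
\chi\cdot\bigl(G(z_0)+A(\psi\circ H-z_0)-G\bigr).
\]
These terms are $C$-Lipschitz and have disjoint supports, so $G_1$ is $C$-Lipschitz. Covering $N_0$ by a sufficiently fine grid of squares, we see that $G_1(N_0)$ is covered by $n$ balls of a common radius $\delta_1$ with $n\delta_1^2\le C\theta$. Proposition \ref{prop:balls} gives a map $\Psi$, with $\|\Psi-\id\|\le C\sqrt\theta$, that sends this set into a graph. The sets $U_i\setminus D_i$ are already mapped into a graph by $f_1$. Hence $\Psi\circ f_1$ is tame. Take $\theta$ and the triangles small enough.
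\end{proof}

\subsection{Proof of Theorem \ref{thm:normed} for surfaces without boundary}

Here and in the next subsection we produce a strictly short homeomorphism. It suffices to obtain an error bounded by a fixed multiple of $\eps$, and we assume $\eps<1$.

\smallskip\noindent\emph{Step 1: A first map.}
Decompose $X$ into convex triangles by Theorem \ref{thm:CR}. For each of them, say $T_0$, let $N(T_0)$ be the union of the triangles that meet it. Choose $s\in(0,\eps)$ so that the $4s$-neighborhood of $T_0$ lies in $N(T_0)$. Decompose $T_0$ further into convex triangles $T$ of diameter less than $s$, and put $s_T=s$ and $N(T)=N(T_0)$. The compact sets $N(T)$ form a locally finite family. Choose numbers $0<\delta_T<1/10$ with
\[
\sum_T\delta_T<\eps,\qquad4\sum_{T'\subset N(T)}\delta_{T'}<s_T\quad\text{for every }T.
\]
Define $\rho_T$ using $\delta_T$-dense points of $\partial T$. Let $\rho(x,y)$ be the infimum of $\sum\rho_{T_i}(x_{i-1},x_i)$ over chains from $x$ to $y$ for the cover by the triangles $T$. Then $\rho\le d$, and it is enough to use reduced chains. The intermediate points of a reduced chain lie on the boundaries of their triangles, so \eqref{eq:boundary} gives
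\begin{equation}\label{eq:rho}
\rho\ge d-6\eps.
\end{equation}
Moreover, $\rho(p,y)\ge2s_T$ if $p\in T$ and $y\notin N(T)$. To see this, stop a reduced chain from $p$ just before its first link in a triangle not contained in $N(T)$. It has then reached distance at least $4s_T$ from $p$. It has lost at most $s_T$ by \eqref{eq:boundary}, and at most a further $\diam T$ in its first link.

Choose a finite $\delta_T$-net in each $T$. For each point $p$ of the net of $T$, consider the function
\[
(1-\delta_T)\bigl(2s_T-\rho(p,\cdot)\bigr)_+ ,
\]
which vanishes off $N(T)$. These functions are the coordinates of a strictly short map $f_0$ from $X$ to the space of finitely supported sequences with the supremum norm. On each $T$, the map $f_0$ has Lipschitz constant less than $1$ with respect to $\rho_T$, and
\begin{equation}\label{eq:lower}
\|f_0(x)-f_0(y)\|\ge\rho(x,y)-3\delta_T\qquad(x,y\in T).
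\end{equation}
For each $T$, let $y_T$ denote one coordinate belonging to its net. Then $y_T\circ f_0\ge0.9s_T$ on $T$.

\smallskip\noindent\emph{Step 2: A sheeted map.}
We treat the triangles one at a time. For a triangle $T$, apply Lemma \ref{lemm:tame} to the current map, in the finitely many coordinates $y_j$ that do not vanish identically on $T$. Use $f_1$ on $T$, and then compose the whole map with the PL map that replaces each of these coordinates by
\[
\med\bigl(y_j-\varphi,\ \Psi_j,\ y_j+\varphi\bigr),\qquad\varphi=\kappa\,(y_T-s_T/2)_+ .
\]
The latter map is $(1+\kappa)$-Lipschitz. We choose $\kappa$ first and then the tolerance $\eta$ of the lemma much smaller than $\kappa s_T$.

Each step changes finitely many coordinates. We can therefore arrange that, for every $T$, the total change over all steps is less than $s_T/10$ in the coordinate $y_T$, and less than $\delta_T$ on $T$. Then the step for $T$ changes nothing outside $N(T)$, and on $T$ it produces $\Psi\circ f_1$. For small $\kappa$ the map stays strictly short, and on each untreated triangle $T'$ it keeps a Lipschitz constant less than $1$ with respect to $\rho_{T'}$. Triangles already treated remain tame. The process is locally finite. It yields a strictly short map $f$ that is tame on every $T$ and satisfies $\|f-f_0\|\le\delta_T$ there.

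The set $f(T)$ lies in a compact polyhedron $Z_T$ formed by PL images of the triangles $\sigma_i$ and a graph. We may intersect $Z_T$ with the smallest coordinate box containing $f(T)$. Then the open set $\{y_T>s_T/2\}$ contains $Z_T$, meets only finitely many $Z_{T'}$, and has relatively compact preimage. So $Z=\bigcup Z_T$ is a locally finite polyhedron and $f\colon X\to Z$ is proper. Triangulate each $\sigma_i$ so that its PL map is affine on simplices. Then triangulate $Z$ so that $Z^{(1)}$ contains the graphs and the images of all these edges. The preimage in $\sigma_i$ of an open triangle of $Z$ is a finite disjoint union of open triangles, each mapped onto it by an affine isomorphism. Hence $f$ is sheeted.

\smallskip\noindent\emph{Step 3: Conclusion.}
Take $P,h,g$ from Corollary \ref{cor:sheeted}, with $\|g\circ h-f_0\|\le2\delta_T$ on each $T$. Let $\gamma$ be a curve in $P$ from $h(x)$ to $h(y)$, and take a reduced chain $(x_i)$ along $h^{-1}\circ\gamma$. By \eqref{eq:lower} and \eqref{eq:rho},
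\[
\ell(\gamma)\ge\sum_i\|g(h(x_i))-g(h(x_{i-1}))\|\ge\rho(x,y)-7\sum_T\delta_T\ge d(x,y)-13\eps.
\]
This is the required lower bound. The upper bound holds because $h$ is strictly short.\qed

\subsection{The case of non-empty boundary}

The double $\widehat X$ of $X$ is a length surface without boundary that contains $X$ isometrically. Let $\hat h\colon\widehat X\to\widehat P$ be a strictly short homeomorphism as just constructed, with error at most $\eps$.

Divide $\partial X$ into a locally finite family of short arcs $\alpha_j$, with endpoints $p_j,p_j'$. Join these endpoints by a unit-speed geodesic $\gamma_j$. Let $W_j$ be the union of the components of $X\setminus\gamma_j$ that meet $\alpha_j$. If the arcs are short enough, the sets $\alpha_j\cup\gamma_j\cup W_j$ lie in a locally finite family of half-disks of diameter less than $\eps$, and $W_j\cap\partial X\subset\alpha_j$. The function
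\[
s_j=\tfrac12\bigl(d(\cdot,p_j)-d(\cdot,p_j')+d(p_j,p_j')\bigr)
\]
is $1$-Lipschitz, and $\gamma_j\circ s_j$ is the identity on $\gamma_j$. It is monotone on $\alpha_j$, as in Step 4 of Proposition \ref{prop:factor}. Define $R=\gamma_j\circ s_j$ on $W_j$ and $R=\id$ elsewhere.

For this to make sense, we choose the geodesics so that the sets $W_j$ are disjoint, as in the proof of \cite[Lemma 5.3]{NR1}. Inductively, replace $\gamma_k$ by its image under the map $R$ built from the earlier arcs. This is a geodesic that avoids the earlier sets $W_j$, so $W_k$ is disjoint from them. Also $W_k$ misses the earlier geodesics, since $\gamma_j\subset\overline{W_j}\cup\alpha_j$ by the Jordan curve theorem. The map $R\colon X\to X$ is proper and $1$-Lipschitz, moves points by less than $\eps$, and equals $\gamma_j\circ s_j$ on $\alpha_j$.

By Lemma \ref{lemm:flatten} and a skeleton collapse, there is a small collapse $\psi$ that maps a neighborhood of $\hat h(\bigcup\gamma_j)$ into the $1$-skeleton of a subdivision of $\widehat P$. Put $f=\psi\circ\hat h\circ R$. The set $O=X\setminus\bigcup(W_j\cup\gamma_j)$ is open in $\widehat X$, and its frontier lies in $\bigcup\gamma_j$. For each triangle $\sigma$, the set $(\psi\circ\hat h)^{-1}(\sigma^\circ)$ is connected and misses $\bigcup\gamma_j$. So it is either contained in $O$ or disjoint from $O$. In the first case it equals $f^{-1}(\sigma^\circ)$, and in the second $f^{-1}(\sigma^\circ)$ is empty. The arcs $\alpha_j$ are adapted to $f$, and a neighborhood of $\partial X$ is mapped into the $1$-skeleton. By Lemma \ref{lemm:straighten}, a small change makes $f$ sheeted.

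Corollary \ref{cor:sheeted} now gives a strictly short homeomorphism $h\colon X\to P$ and a $1$-Lipschitz map $g\colon P\to\widehat P$ with $d_{\widehat P}(g\circ h,\hat h)\le2\eps$ on $X$. Hence $d_P(h(x),h(y))\ge d(x,y)-5\eps$. This completes the proof of Theorem \ref{thm:normed}.\qed

\subsection{Proof of Theorem \ref{thm:euclid}}

Let $h\colon X\to P$ be a strictly short homeomorphism as in Theorem \ref{thm:normed}. We put a Euclidean polyhedral metric on $P$ that keeps the lengths of the edges. On the faces it is modeled on the inscribed Riemannian metric; compare \cite{Iv1}.

Subdivide $P$ into triangles $\sigma$ of diameter less than $\eps$. Choose finite $\delta_\sigma$-dense subsets of their boundaries, with $\sum\delta_\sigma<\eps$. Subdivide again so that the segments in $\sigma$ joining the chosen points lie in the $1$-skeleton. Using reduced chains, we see that any two points $x,y$ of the old $1$-skeleton are joined in the new one by a curve of length at most $d_P(x,y)+5\eps$. From now on $\sigma$ denotes a triangle of the new subdivision. Fix small numbers $\kappa=\kappa_\sigma>0$ with $\sum\kappa_\sigma<1/100$. Let $\psi=\psi^0\circ\psi^1$ be a skeleton collapse that is $(1+\kappa_\sigma)$-Lipschitz on $\sigma$, as is $\psi^0$.

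Let $q_\sigma$ be the quadratic form whose unit disk is the largest ellipse in the unit ball of the plane of $\sigma$. By John's theorem, $\|v\|^2\le q_\sigma(v)\le2\|v\|^2$. The area of the unit ball is at most $4/\pi$ times that of the ellipse \cite{Ball}, and the Hausdorff $2$-measure of a normed plane gives its unit ball measure $\pi$ \cite{Ki}. So the area defined by $q_\sigma$ is at most $4/\pi$ times the Hausdorff $2$-measure defined by the norm.

We construct a continuous field $q$ of positive definite forms on $\sigma$ such that:
\begin{enumerate}[label=(\alph*)]
\item $q\le(1+\kappa)q_\sigma$;
\item along each edge, $q(e)=1$, where $e$ is the direction of that edge and $\|e\|=1$;
\item $\|D\psi\,v\|^2\le(1+\kappa)^2q(v)$.
\end{enumerate}
These conditions are convex, so by a partition of unity it suffices to meet them locally. In $\sigma^\circ$ take $q_\sigma$. Near a point of an open edge, either $\psi$ is constant or $\psi^1$ is a projection with linear part $\lambda_e(\cdot)e$, where $\lambda_e(e)=\|\lambda_e\|=1$. There take $\lambda_e^2$ plus a small non-negative form that vanishes exactly on multiples of $e$. Near a vertex, $\psi$ is constant, so only (a) and (b) matter. Let $e,e'$ be the two edge directions there. The pairs of values at $(e,e')$ of the four forms $\lambda_e^2$, $\lambda_{e'}^2$, $q_\sigma$ and $0$ lie one in each closed quadrant around $(1,1)$. Hence some convex combination of these forms equals $1$ at both $e$ and $e'$, and it is at most $q_\sigma$. Make it positive definite by mixing in, with small weight, the form for which $e,e'$ are orthonormal.

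Divide $\sigma$ into $n^2$ congruent triangles. Replace each by the Euclidean triangle whose side lengths are measured by $q$ at the midpoints of the sides. For large $n$, this gives a polyhedral metric that is $(1+\kappa)$-bi-Lipschitz to $q$ and preserves length on $\partial\sigma$. These metrics glue to a Euclidean polyhedral surface $S$ with the same underlying set as $P$.

On $\sigma$, the identity $P\to S$ is $\sqrt2(1+\kappa)^2$-Lipschitz and multiplies $\mathcal H^2$ by at most $(4/\pi)(1+\kappa)^3$. The map $h$ has Lipschitz constant less than $1$ on the compact set $h^{-1}(\sigma)$. So (2) and (3) hold if each $\kappa_\sigma$ is small enough.

It remains to compare distances. Lengths in the $1$-skeleton are unchanged, and the old triangles have diameter at most $2\eps$ in $S$. Hence $d_S\le d_P+C\eps$ for an absolute constant $C$. Conversely, let $\gamma$ join $x$ to $y$ in $S$ with length less than $d_S(x,y)+\eps$. It spends length at most $3\eps$ in each $\sigma$, since otherwise it could be shortened by more than $\eps$. By (c), the map $\psi\colon S\to P$ multiplies lengths in $\sigma$ by at most $1+3\kappa_\sigma$. It moves points by at most $\eps$. Therefore
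\[
d_P(x,y)\le2\eps+\ell_S(\gamma)+9\eps\sum_\sigma\kappa_\sigma\le d_S(x,y)+4\eps.
\]
This gives (1) after decreasing $\eps$. The constants are shown to be optimal in Section \ref{sec:sharp}.\qed

\section{Examples}\label{sec:examples}

\subsection{Example: Sharpness of the constants}\label{sec:sharp}

Let $X=[0,1]^2$ with the $\ell^\infty$ metric. Let $h\colon X\to S$ be a homeomorphism onto a Euclidean polyhedral surface that is an $\eps$-isometry, with $\eps<1$. The images of opposite sides are at distance at least $1-\eps$. By the Besicovitch inequality, $\mathcal H^2(S)\ge(1-\eps)^2$, whereas $\mathcal H^2(X)=\pi/4$. Thus $4/\pi$ is optimal, as was observed in \cite{NR2}.

Now suppose that $h$ is $L$-Lipschitz. Away from its vertices, $S$ is locally isometric to a subset of the plane. So at almost every point the squared metric derivative of $h$ is a non-negative quadratic form $q$, which vanishes almost everywhere on the preimage of the vertices. Since $\|e_1\pm e_2\|_\infty=1$, the parallelogram law gives
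\[
q(e_1)+q(e_2)=\tfrac12\bigl(q(e_1+e_2)+q(e_1-e_2)\bigr)\le L^2.
\]
Every horizontal or vertical segment across $X$ has an image of length at least $1-\eps$. By Fubini's theorem and the Cauchy--Schwarz inequality, $\int_Xq(e_i)\,dx\ge(1-\eps)^2$ for $i=1,2$. Hence $L\ge\sqrt2(1-\eps)$.

\subsection{Example: A surface without a length metric}

We prove Proposition \ref{prop:example}. Start with a polygonal Jordan curve $\gamma_0\colon\mathbb S^1\to\R^2$. Given $\gamma_{n-1}$, divide $\mathbb S^1$ into intervals of length less than $1/n$ on which $\gamma_{n-1}$ is linear. Replace each of the corresponding segments $[a,b]$ by a thin zigzag arc that runs from $a$ to a point $b'$ near $b$, back to a point $a'$ near $a$, and then to $b$. The zigzag is covered by its subarcs from $a$ to $a'$ and from $b'$ to $b$. Taking $a'$ and $b'$ close enough to $a$ and $b$, we obtain a Jordan curve $\gamma_n$ and a finite cover of $\mathbb S^1$ by intervals $[s_{n,i},t_{n,i}]$, of length less than $1/n$, such that
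\begin{equation}\label{eq:zigzag}
\sum_i|\gamma_n(t_{n,i})-\gamma_n(s_{n,i})|<1/n.
\end{equation}
We can take $\gamma_n$ as close to $\gamma_{n-1}$ as we wish. Hence we can arrange that the curves converge to a Jordan curve $\gamma$ that satisfies \eqref{eq:zigzag} for every $n$. Let $X$ be the closed region that it bounds, with the Euclidean metric. It has finite area, so the approximation theorem of \cite{NR2} applies to it.

Suppose that $h$ is an $L$-Lipschitz homeomorphism from $X$ onto a space locally isometric to a polyhedral surface. Then $h\circ\gamma$ maps some closed interval $J\subset\mathbb S^1$ homeomorphically onto an isometric copy of a segment. For large $n$, the intervals $[s_{n,i},t_{n,i}]$ contained in $J$ cover the middle third of $J$. By \eqref{eq:zigzag}, the image of this middle third has length at most $L/n$. Letting $n\to\infty$ contradicts the injectivity of $h$.\qed

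\end{document}
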